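\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=0.95in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathrm e}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

\title[The Scottish flag effect at general frequencies]{The Scottish Flag Effect at Rational Frequencies and its Breakdown at Irrational Frequencies}
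\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the non-self-adjoint almost Mathieu operator
\[
 A_\alpha(\varphi,\vartheta)=\e^{i\varphi}\frac{S+S^{-1}}2+\diag\bigl(\cos(2\pi\alpha j+\vartheta)\bigr).
\]
For $\alpha=1/N$, Becker and Oltman proved that the zeros of its Chambers polynomial lie on two perpendicular lines. They asked about other rational frequencies, and whether the spectrum lies on finitely many lines when $\alpha$ is irrational. We extend their theorem to $\alpha=p/N$ under an arithmetic condition on $\varphi$ that is vacuous for $p=1$, and show that only $p\equiv\pm1 \pmod N$ allows every $\varphi$. This gives Scottish flag matrices whenever $N\equiv\pm1,\pm2\pmod{4p}$. For every irrational $\alpha$ and almost every $\varphi$, we prove that no nonempty open piece of the spectrum lies on a line, so that not even countably many lines cover it. An exceptional set of $\varphi$ is needed in this local statement. For Baire generic $\alpha$ and every $\varphi\notin\pi\Z$, the spectrum is a Cantor set of Hausdorff dimension zero that lies on no finite union of lines.
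\end{abstract}

\maketitle

\section{Introduction and main results}

Let $Se_j=e_{j+1}$ on $\ell^2(\Z)$. For $\alpha,\varphi,\vartheta\in\R$, put
\[
 A_\alpha(\varphi,\vartheta):=\e^{i\varphi}\frac{S+S^{-1}}2+\diag\bigl(\cos(2\pi\alpha j+\vartheta)\bigr)_{j\in\Z}.
\]
Throughout, $N\ge3$, $1\le p<N$ and $\gcd(p,N)=1$. For $\alpha=p/N$ the Floquet fibres of this operator are the matrices
\[
 A^\tau_{N,p}(\varphi,\vartheta):=\e^{i\varphi}\frac{S_\tau+S_\tau^{-1}}2+\diag\bigl(\cos(2\pi pj/N+\vartheta)\bigr)_{0\le j<N},\qquad \tau=\e^{i\kappa},
\]
where $\kappa\in\R$ and $S_\tau$ is the shift on $\C^N$ with $S_\tau e_{N-1}=\tau e_0$. Chambers' formula \cite{Ch} is a polynomial identity in the coupling, so it applies here. It gives a monic \emph{central polynomial} $Q_{N,p,\varphi}$ with
\begin{equation}\label{eq:Chambers}
 \det\bigl(z-A^\tau_{N,p}(\varphi,\vartheta)\bigr)=Q_{N,p,\varphi}(z)-2^{1-N}\bigl(\cos N\vartheta+\e^{iN\varphi}\cos\kappa\bigr).
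\end{equation}

Write $\cX_\theta:=\e^{i\theta}(\R\cup i\R)$. Becker and Oltman proved that the zeros of $Q_{N,1,\varphi}$ lie on $\cX_{\varphi/2}$, and that the same holds for the eigenvalues of $A^1_{N,1}(\varphi,0)$ when $N$ is even \cite[Theorems~1.1 and~1.3]{BO}. This explained the Scottish flag picture found numerically by Trefethen and Chapman \cite{TC}. Klopp and Oltman \cite{KO} have since derived large-$N$ quantization conditions for all nonreal couplings, again at frequency $1/N$.

Other frequencies are left open in \cite{BO}. In particular, it is asked there whether the spectrum at irrational frequency lies on a finite union of lines. Complex almost periodic potentials with collinear spectrum do exist \cite{WYZ}, so the answer must use features of the model.

\subsection{Two-line spectra at rational frequencies}

Our first result extends the theorem on the central polynomial to other numerators.

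\begin{theorem}\label{thm:rational}
Let $\varphi\in[0,\pi]$.
\begin{enumerate}
\item All zeros of $Q_{N,p,\varphi}$ lie on $\cX_{\varphi/2}$ provided that
\begin{equation}\label{eq:arith}
 \dist\Bigl(\frac{N\varphi}{\pi},2p\Z\Bigr)\le1\quad\text{and}\quad\dist\Bigl(\frac{N(\pi-\varphi)}{\pi},2p\Z\Bigr)\le1 .
\end{equation}
\item If $p\notin\{1,N-1\}$ and $\varphi=2\pi/N$, then $Q_{N,p,\varphi}$ has a zero outside $\cX_{\varphi/2}$.
\end{enumerate}
\end{theorem}

For $p=1$ condition \eqref{eq:arith} always holds. Since $Q_{N,N-p,\varphi}=Q_{N,p,\varphi}$, the zeros lie on $\cX_{\varphi/2}$ for every $\varphi$ exactly when $p\equiv\pm1\pmod N$. At $\varphi=\pi/2$ we obtain new Scottish flags.

\begin{corollary}\label{cor:flags}
If $N\equiv\pm1$ or $\pm2\pmod{4p}$, then the spectrum of
\[
 B_{N,p}:=S_1-S_1^{-1}+2\diag\bigl(\sin(2\pi pj/N)\bigr)_{0\le j<N}
\]
is contained in $\cX_{\pi/4}$.
\end{corollary}

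In the dimension $N=101$ used in \cite{TC}, this applies to $p=5$ and $p=25$. For $p=1$ and even $N$ we also find all admissible phases and twists. The case $\cos N\vartheta=\cos\kappa=1$ is \cite[Theorem~1.1]{BO}.

\begin{theorem}\label{thm:fibres}
Let $N$ be even. Then $\spec A^\tau_{N,1}(\varphi,\vartheta)\subset\cX_{\varphi/2}$ if and only if
\[
 \sin(N\varphi/2)\,(\cos N\vartheta-\cos\kappa)=0 .
\]
Consequently, the operator $A_{1/N}(\varphi,\vartheta)$ on $\ell^2(\Z)$ has its spectrum on $\cX_{\varphi/2}$ if and only if $\varphi\in2\pi\Z/N$.
\end{theorem}

\subsection{Irrational frequencies}

For irrational $\alpha$ the spectrum does not depend on $\vartheta$. A \emph{portion} of a set is a nonempty relatively open subset. The following is our main result. It needs no Diophantine or Liouville hypothesis.

\begin{theorem}\label{thm:main}
Let $\alpha$ be irrational. For Lebesgue almost every $\varphi\in\R$, no portion of $\spec A_\alpha(\varphi,\vartheta)$ is contained in a straight line. In particular, for these $\varphi$ the spectrum is not contained in a countable union of lines.
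\end{theorem}

The first assertion can fail at non-self-adjoint values of $\varphi$.

\begin{proposition}\label{prop:exception}
Let $\alpha\in(0,1/6)$ be irrational and $\varphi=2\pi\alpha$. The part of $\spec A_\alpha(\varphi,\vartheta)$ in $\{|z|>\sqrt2\sin\pi\alpha\}$ is nonempty and lies on $\e^{i\varphi/2}\R$.
\end{proposition}

For generic frequencies we settle the question on finitely many lines for all coupling angles, including the Scottish flag value $\pi/2$.

\begin{theorem}\label{thm:generic}
There is a dense $G_\delta$ set of irrational $\alpha$ such that, for every $\varphi\notin\pi\Z$, the set $\spec A_\alpha(\varphi,\vartheta)$ is a Cantor set of Hausdorff dimension zero and is not contained in a finite union of lines.
\end{theorem}

For $\varphi=0$, generic vanishing of the dimension is due to Last and Shamis \cite{LS}.

Theorem~\ref{thm:main} rests on a dense set of angles $\varphi$ at which a finite matrix splits off from the chiral form of the operator. If collinear portions occur for a set of angles of positive measure, then subharmonicity and analytic continuation force many eigenvalues of these matrices to be \emph{exactly} symmetric about a line. We rule this out by passing to an absolute value in which $\e^{2\pi i\alpha}$ is small.

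\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:rational} sets up the zero-diagonal form and treats rational frequencies.
\item Section~\ref{sec:green} identifies the Green function of the irrational spectrum, proves Proposition~\ref{prop:exception}, and introduces the finite blocks.
\item Sections~\ref{sec:main} and~\ref{sec:generic} prove Theorems~\ref{thm:main} and~\ref{thm:generic}.
\item Appendix~\ref{app} contains the arithmetic argument.
\end{itemize}

\subsection*{Future directions}
We expect that the whole spectrum lies on no finite union of lines for \emph{every} irrational $\alpha$ and \emph{every} $\varphi\notin\pi\Z$. We do not prove this: for nongeneric $\alpha$, a null set of angles remains undecided. We also do not know whether the congruence in Corollary~\ref{cor:flags} is necessary when $1<p<N/2$.

\section{Two-line spectra}\label{sec:rational}

\subsection{The zero-diagonal form}

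Put $t:=\e^{2\pi i\alpha}$. For unitaries with $VU=tUV$, set
\[
 h_\varphi:=\e^{i\varphi/2}(U+U^{-1})+\e^{-i\varphi/2}(V+V^{-1}).
\]
The \emph{standard representation} $U=S$, $V=\diag(\e^{i\vartheta}t^j)$ gives $h_\varphi=2\e^{-i\varphi/2}A_\alpha(\varphi,\vartheta)$. We therefore use the energy $E=2\e^{-i\varphi/2}z$, in which $\cX_{\varphi/2}$ becomes $\cX_0=\R\cup i\R$.

The \emph{chiral representation}, used in \cite{BJK} for $\varphi=0$ and in \cite{BO} for $\alpha=1/N$, is
\[
 Ve_k=\xi_ke_{k+1},\qquad Ue_k=\xi_k^{-1}e_{k+1},\qquad \xi_k:=\e^{i\pi(x+k\alpha)},\quad x\in\R .
\]
Here $h_\varphi$ is tridiagonal with zero diagonal, and
\begin{equation}\label{eq:chiral}
 (h_\varphi)_{k+1,k}=2\cos\bigl(\pi(x+k\alpha)-\tfrac\varphi2\bigr),\qquad (h_\varphi)_{k,k+1}=2\cos\bigl(\pi(x+k\alpha)+\tfrac\varphi2\bigr).
\end{equation}
The product of these two entries, the \emph{edge product}, is $\rho(x+k\alpha)$, where
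\[
 \rho(x):=2\cos\varphi+2\cos2\pi x .
\]
The characteristic polynomial of a tridiagonal path depends on the off-diagonal entries only through the edge products. Its transfer matrices are
\[
 \mathsf T(x):=\begin{pmatrix}E&-\rho(x)\\1&0\end{pmatrix},\qquad \mathsf T_n(x):=\mathsf T(x+(n-1)\alpha)\cdots\mathsf T(x).
\]

For the rest of this section $\alpha=p/N$. With $\Delta(E):=2^N\e^{-iN\varphi/2}Q_{N,p,\varphi}(\e^{i\varphi/2}E/2)$, formula \eqref{eq:Chambers} says that a fibre has characteristic polynomial
\begin{equation}\label{eq:sigma}
 \Delta(E)-\sigma,\qquad \sigma:=2\e^{-iN\varphi/2}\cos N\vartheta+2\e^{iN\varphi/2}\cos\kappa .
\end{equation}
The next lemma carries the phase opening of \cite{BO} over to general $p$.

\begin{lemma}\label{lem:open}
For every $x$,
\[
 \tr\mathsf T_N(x)=\Delta(E),\qquad d(x):=\det\mathsf T_N(x)=2\cos N\varphi-2(-1)^N\cos2\pi Nx .
\]
Moreover, $\Delta$ is the characteristic polynomial of the zero-diagonal path with edge products
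\begin{equation}\label{eq:path}
 \rho_j=4\sin(\pi j\alpha)\sin(\pi j\alpha-\varphi),\qquad 1\le j<N.
\end{equation}
In particular, $\Delta$ is real and has the parity of $N$.
\end{lemma}

\begin{proof}
Use the chiral representation on $\C^N$, with $0\le k<N$ and $e_N=e_0$. Then $V^N=U^{-N}=\Xi:=\prod_k\xi_k$. Diagonalizing $V$ identifies $h_\varphi$ with the fibre given by $\e^{iN\vartheta}=\tau^{-1}=\Xi$. Expanding the cyclic determinant gives
\[
 \det(E-h_\varphi)=\tr\mathsf T_N(x)-\prod_k(h_\varphi)_{k+1,k}-\prod_k(h_\varphi)_{k,k+1}.
\]
Since $t$ is a primitive $N$th root of unity, $(aU+bV)^N=a^NU^N+b^NV^N$. So the two products equal $\e^{\pm iN\varphi/2}\Xi^{-1}+\e^{\mp iN\varphi/2}\Xi$. Their sum is $\sigma$, which gives the trace. Their product is $d(x)$, and $\Xi^2=(-1)^{N-1}\e^{2\pi iNx}$.

At $x=\frac12-\frac{\varphi}{2\pi}$ we have $\rho(x)=0$ and $\rho(x+j\alpha)=\rho_j$. There the trace reduces to the path determinant.
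\end{proof}

\subsection{Two facts about paths}

The first fact follows from the odd--even argument of \cite[Section~2.2]{BO}, where it is applied to a single sign change.

\begin{lemma}\label{lem:parity}
Let $T$ be a zero-diagonal path with real edge products $\rho_j$. Suppose that, on each maximal run of nonzero products, the indices $j$ with $\rho_j\rho_{j+1}<0$ all have the same parity. Then $\spec T\subset\cX_0$.
\end{lemma}

\begin{proof}
We may treat each run separately and take $T$ symmetric, with entries $w_j=\sqrt{\rho_j}$. The matrix $T^2$ preserves the even and the odd sites. It has real diagonal, and its off-diagonal entries are the $w_jw_{j+1}$, with $j$ even on one sublattice and odd on the other. So one of its two blocks is real symmetric. An eigenvector of $T$ with eigenvalue $E\ne0$ is nonzero on both sublattices. Hence $E^2\in\R$.
\end{proof}

\begin{lemma}\label{lem:evenblock}
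Let $0<2r<N$ and $\varphi\equiv2\pi r\alpha\pmod{2\pi}$. Then the characteristic polynomial of the path with products $\rho_1,\dots,\rho_{2r-1}$ from \eqref{eq:path} divides $\Delta$ and has no real zeros.
\end{lemma}

\begin{proof}
We have $\rho_{2r}=0$, which gives divisibility. Also $\rho_j=\rho_{2r-j}\ne0$ for $0<j<2r$, and $\rho_r=-4\sin^2(\varphi/2)<0$. If $D_k$ is the determinant on the first $k$ sites, then the polynomial equals $D_r^2+|\rho_r|D_{r-1}^2$. By the three-term recurrence, the real polynomials $D_r$ and $D_{r-1}$ have no common zero.
\end{proof}

\subsection{Proofs of the rational results}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
(1) The cases $\varphi=0,\pi$ are self-adjoint, so let $s:=N\varphi/\pi\in(0,N)$. Then $\rho_j$ is the value at $y=jp$ of $4\sin(\pi y/N)\sin(\pi(y-s)/N)$. This function has zero set $\mathcal B=N\Z\cup(s+N\Z)$.

Let $y,y'$ be adjacent points of $\mathcal B$, neither of which lies in $p\Z$. One of them, say $y$, is an integer, and $|y-y'|\in\{s,N-s\}$. By \eqref{eq:arith}, $|y'-(y+2pk)|\le1$ for some $k\in\Z$. The integer $y+2pk$ has distance at least one from $p\Z$, and $y'\notin p\Z$. Therefore
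\[
 \lfloor y'/p\rfloor=\lfloor y/p\rfloor+2k .
\]
If $\rho_j\ne0$ for $j_1\le j\le j_2$, then no point of $\mathcal B\cap[j_1p,j_2p]$ lies in $p\Z$. Thus $\lfloor y/p\rfloor$ has constant parity on this set. A sign change $\rho_j\rho_{j+1}<0$ requires a point $y\in\mathcal B$ with $\lfloor y/p\rfloor=j$. So Lemma~\ref{lem:parity} applies.

(2) Replacing $p$ by $N-p$ if necessary, choose $r$ with $rp\equiv1\pmod N$ and $2\le r<N/2$. Lemma~\ref{lem:evenblock} applies at $\varphi=2\pi/N$, with $\rho_r=-4\sin^2(\pi/N)$. For the other $j\in(0,2r)$, the residue $m$ of $jp$ lies in $[3,N-1]$, so
\[
 \rho_j=4\sin\frac{\pi m}N\sin\frac{\pi(m-2)}N\ge4\sin^2\frac\pi N .
\]
The squares of the $2r$ zeros of the factor add up to $2\sum_{j<2r}\rho_j>0$. Hence these zeros are not all imaginary, and none of them is real.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flags}]
As in \cite{BO}, conjugation by $\diag(i^j)$ turns $-B_{N,p}$ into $2A^{i^N}_{N,p}(\pi/2,\pi/2)$. The bracket in \eqref{eq:Chambers} is then $(1+i^N)\cos(N\pi/2)$, which vanishes because $4\nmid N$. At $\varphi=\pi/2$, condition \eqref{eq:arith} reads $\dist(N,4p\Z)\le2$.
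\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
Write $N=2M$ and $\Delta(E)=R(E^2)$. We must decide when $R-\sigma$ is real-rooted. Since $R$ is real, it is necessary that
\[
 \Im\sigma=2\sin(N\varphi/2)(\cos\kappa-\cos N\vartheta)=0.
\]
If this holds, then $|\sigma|\le\sigma_0:=4|\cos(N\varphi/2)|$.

Take $x=1/(2N)$, so that $4d(x)=\sigma_0^2$. Choose $w_k^2=\rho(x+k/N)$ with $w_k=w_{k+N}=w_{-1-k}$. The symmetric zero-diagonal matrix on the cycle $\Z/2N\Z$ with entries $w_k$ has characteristic polynomial $\Delta^2-\sigma_0^2$, as one sees on $N$-periodic and $N$-antiperiodic vectors. It commutes with the commuting reflections $k\mapsto-k$ and $k\mapsto N-k$. On each of their four joint eigenspaces it is a path on $\{0,\dots,M\}$, in which each endpoint is either deleted or has its edge product doubled. The numbers $w_0^2,\dots,w_{M-1}^2$ decrease, so Lemma~\ref{lem:parity} shows that $R\pm\sigma_0$ are both real-rooted.

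Let $s_1\ge\dots\ge s_{M-1}$ be the critical points of $R$. Interlacing gives $(-1)^j(R(s_j)\pm\sigma_0)\ge0$. For $|\sigma|<\sigma_0$ it follows that $(-1)^j(R(s_j)-\sigma)>0$, so $R-\sigma$ has $M$ real zeros. The last assertion follows by taking the union over $\kappa$.
\end{proof}

\section{The Green function and finite blocks}\label{sec:green}

In this section and the next, $\alpha$ is irrational. The $C^*$-algebra generated by $U,V$ is simple. It carries a trace $\Tr$ with $\Tr1=1$ that vanishes on the other monomials $U^aV^b$ \cite[Chapter~VI]{Da}. Thus
\[
 \Sigma(\varphi):=\spec h_\varphi,\qquad\varphi\in\C,
\]
is the same in all representations. It is upper semicontinuous in $\varphi$, and the automorphism $V\mapsto-V$ gives
\begin{equation}\label{eq:rotate}
 \Sigma(\varphi+\pi)=i\,\Sigma(\varphi).
\end{equation}
The function $g(E,\varphi):=\Tr(E-h_\varphi)^{-1}$ is holomorphic on the open set $\{E\notin\Sigma(\varphi)\}\subset\C^2$.

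\subsection{The Lyapunov exponent}

For real $\varphi$, let $L(E)=L(E,\varphi)\ge0$ be the Lyapunov exponent over $x\mapsto x+\alpha$ of
\[
 \mathsf A(x)=\begin{pmatrix}\e^{-i\varphi/2}E-2\e^{-i\varphi}\cos2\pi x&-1\\1&0\end{pmatrix}.
\]
It is subharmonic in $E$, and it is continuous by \cite{AJS}.

Let $h^{(n)}$ be the truncation of $h_\varphi$ to $n$ consecutive sites, in either representation. Computing on monomials gives $n^{-1}\tr(h^{(n)})^k\to\Tr h_\varphi^k$. As $\|h_\varphi\|\le4$, we get for $|E|>4$, uniformly in $\varphi$ and the phase,
\begin{equation}\label{eq:large}
 \lim_{n\to\infty}\frac1n\log|\det(E-h^{(n)})|=\log|E|-\Re\sum_{k\ge1}\frac{\Tr h_\varphi^k}{kE^k}=L(E).
\end{equation}
The last equality holds because the entries of the iterates of $\mathsf A$ are, up to unimodular factors, such determinants. For the same reason the Lyapunov exponent of $\mathsf T$ equals $L$ when $|E|>4$.

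The next proposition is Avila's computation for the almost Mathieu operator \cite{Av}, carried out at complex coupling.

\begin{proposition}\label{prop:green}
Let $\varphi\in\R$ and $\Sigma=\Sigma(\varphi)$.
\begin{enumerate}
\item $\Sigma=\{L=0\}$, the set $\C\setminus\Sigma$ is connected, and $L$ is harmonic on it.
\item $L(E)=\int\log|E-z|\,d\mu(z)$ for a probability measure $\mu$ on $\Sigma$ without atoms. Off $\Sigma$ we have $g=2\partial_EL=\int(E-z)^{-1}d\mu(z)$.
\item If $D$ is open and $\Sigma\cap D$ is nonempty and has zero area, then $\mu(D)>0$. In particular, $\Sigma$ has no isolated points.
\item If $u>0$ is harmonic on a domain $W$ and equals $L$ on a nonempty open subset, then $u=L$ on $W$ and $W\cap\Sigma=\varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two results of \cite{Av} on analytic $\mathrm{SL}_2(\C)$ cocycles over an irrational rotation. First, the exponent $L_\epsilon$ of $\mathsf A(\cdot+i\epsilon)$ is convex and piecewise affine in $\epsilon$, with slopes in $2\pi\Z$. Second, if $L_0>0$ and $L_\epsilon$ is affine near $0$, then the cocycle is uniformly hyperbolic.

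Here $L_\epsilon=2\pi|\epsilon|+o(1)$ as $|\epsilon|\to\infty$, so $L_\epsilon=\max\{L,2\pi|\epsilon|\}$. Thus $L(E)>0$ implies uniform hyperbolicity. Then $L$ is harmonic near $E$, and the two decaying solutions give a bounded inverse of $E-h_\varphi$. Conversely, the inverse of an invertible band matrix has exponentially decaying columns. For $E\notin\Sigma$ this yields, at every phase, a nontrivial solution decaying exponentially on a half-line. Hence $L(E)>0$. The maximum principle excludes bounded components of $\{L>0\}$. This proves (1).

Part (2) follows from the Riesz representation, \eqref{eq:large}, and the finiteness of $L$. If $\mu(D)=0$ in (3), then $L\ge0$ is harmonic on $D$ and has a zero there. It then vanishes on an open set, which is impossible. For (4), at a limit point in $W$ of the interior of $\{u=L\}$ we have $L=u>0$. So $L$ is harmonic nearby and agrees with $u$ there. This interior is therefore both open and closed in $W$.
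\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exception}]
Put $R:=2\sqrt2\sin\pi\alpha$. The function $\rho$ is negative on an arc of length $2\alpha$, and $\rho\ge-4\sin^2\pi\alpha$. For all but countably many $x$, the negative edge products therefore come in runs of exactly two.

Write the symmetrized chiral truncation as $T=X+iY$, with $X,Y$ real symmetric. Then $\|Y\|\le R$. Let $\Pi$ project onto the middle sites of the negative runs. We have $\Pi X=0$, $\Pi Y\Pi=0$ and $Y=\Pi Y+Y\Pi$, so $(1-2\Pi)T$ is Hermitian. If $T\psi=E\psi$ with $\psi\ne0$ and $E\notin\R$, it follows that $\|\Pi\psi\|=\|(1-\Pi)\psi\|$. Since $E\Pi\psi=iY(1-\Pi)\psi$, we get $|E|\le R$.

Hence $u_n(E):=n^{-1}\int_0^1\log|\det(E-h^{(n)})|\,dx$ is harmonic on $W:=\{E\notin\R,\ |E|>R\}$. For even $n$, the determinant is a Laurent polynomial in $\e^{2\pi ix}$ with unimodular top coefficient. Jensen's inequality gives $u_n\ge0$, as in Herman's bound. By \eqref{eq:large} and normality, these $u_n$ converge on $W$ to a positive harmonic function that equals $L$ for $|E|>4$. Proposition~\ref{prop:green}(4), applied to both components of $W$, gives $\Sigma\cap W=\varnothing$. Finally,
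\[
 \int E^2\,d\mu=\Tr h_\varphi^2=4-8\sin^2\pi\alpha>R^2,
\]
so $\Sigma$ meets $\{|E|>R\}$.
\end{proof}

\subsection{Reflection symmetry and finite blocks}

Take $x=0$ in \eqref{eq:chiral}. For every $\varphi\in\C$ the operator commutes with $e_k\mapsto e_{1-k}$. It splits as $J^+\oplus J^-$, where
\[
 J^\pm=J\pm c\,e_1e_1^T,\qquad c=2\cos(\varphi/2),
\]
and $J$ is the truncation to $k\ge1$. For $E\notin\Sigma(\varphi)$ both operators $E-J^\pm$ are invertible. So their perturbation determinant
\[
 f(E,\varphi):=1+2c\,\bigl\langle e_1,(E-J^+)^{-1}e_1\bigr\rangle
\]
is holomorphic and has no zeros on $\{E\notin\Sigma(\varphi)\}$.

For $r\ge1$, let
\[
 \varphi\in\Lambda_r:=\pi+2\pi r\alpha+2\pi\Z .
\]
Then $(h_\varphi)_{r+1,r}=0$, so $J^\pm$ preserve the span of $e_1,\dots,e_r$. Finite blocks of this kind are familiar from the quantum group approach of Wiegmann and Zabrodin \cite{WZ}. Their characteristic polynomials are
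\[
 \chi_r^\pm=D_r\mp cD_{r-1},
\]
where $D_k$ is now the determinant of $E-J$ on the sites $r-k+1,\dots,r$. These polynomials are real. They are coprime, because $c\ne0$ and $\rho(k\alpha)\ne0$ for $1\le k<r$. Moreover,
\begin{equation}\label{eq:block}
 \{\chi^+_r\chi^-_r=0\}\subset\Sigma(\varphi)\quad\text{and}\quad f(\cdot,\varphi)=\chi_r^-/\chi_r^+\qquad\text{for }\varphi\in\Lambda_r .
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $\nu_r$ be the largest number of zeros of $\chi^+_r$, counted with multiplicity, that a complex affine bijection $T\ne\id$ maps to zeros of $\chi_r^+$. There is a set $\mathcal R$ of positive integers such that $\mathcal R\alpha$ is dense modulo one and $\nu_r=o(r)$ as $r\to\infty$ in $\mathcal R$.
\end{proposition}

We prove this in Appendix~\ref{app}. It is used through the following consequence.

\begin{lemma}\label{lem:reflect}
Let $\varphi_0\in\R$, let $D$ be open, and let $\ell(\varphi)$ be a line depending continuously on real $\varphi$ near $\varphi_0$. Suppose that $\varnothing\ne\Sigma(\varphi_0)\cap D\subset\ell(\varphi_0)$. Suppose also that, for all $r$ and all $\varphi\in\Lambda_r$ near $\varphi_0$, reflection in $\ell(\varphi)$ maps every zero of $\chi^+_r$ in $D$ to a zero of $\chi^+_r$. Then $\ell(\varphi_0)=\R$.
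\end{lemma}

\begin{proof}
Choose $r_n\to\infty$ in $\mathcal R$ and $\varphi_n\in\Lambda_{r_n}$ with $\varphi_n\to\varphi_0$. Along a subsequence, the normalized zero counting measures of $\chi^+_{r_n}$ converge to a measure $\tilde\mu$. By \eqref{eq:block} it is carried by $\Sigma(\varphi_0)$. The rank one term in $J^+$ does not affect \eqref{eq:large}. So the potential of $\tilde\mu$ equals $L(\cdot,\varphi_0)$ near infinity, hence on the connected resolvent set, hence almost everywhere on $D$. Thus $\tilde\mu(D)=\mu(D)>0$, and a positive proportion of the zeros lie in $D$.

Let $T_n$ be reflection in $\ell(\varphi_n)$ followed by complex conjugation. It is complex affine. Since $\chi^+_{r_n}$ is real, $T_n$ maps the zeros in $D$ to zeros. Proposition~\ref{prop:rigid} gives $T_n=\id$ for large $n$, that is, $\ell(\varphi_n)=\R$.
\end{proof}

\section{Absence of collinear portions}\label{sec:main}

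\subsection{An estimate at density points}

We refer to \cite{Ra} for the potential theory used below.

\begin{lemma}\label{lem:density}
Let $Z\subset\R$ be compact. For almost every $\varphi_0\in Z$ and every disc $B$ centred at $\varphi_0$, the following bounds hold uniformly over all subharmonic $u\le1$ on $B$ with $u\le0$ on $Z\cap B$:
\[
 u(\varphi)\le C|\varphi-\varphi_0|\quad(\varphi\in B),\qquad\quad u(\varphi)\le o(|\varphi-\varphi_0|)\quad(\R\ni\varphi\to\varphi_0).
\]
\end{lemma}

\begin{proof}
Let $I$ be a closed interval with rational endpoints and $|Z\cap I|>0$. Let $\omega_I$ be the equilibrium measure of $Z\cap I$, and $G_I$ its Green function with pole at infinity. By the theorems of Frostman and Lebesgue, almost every $\varphi_0\in Z$ is a density point and satisfies, for every such $I\ni\varphi_0$,
\[
 G_I(\varphi_0)=0,\qquad \omega_I([\varphi_0-s,\varphi_0+s])\le C_Is\quad(s>0).
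\]
Fix such a point and take $I\subset B$ with $\varphi_0$ in its interior. For $y>0$,
\[
 G_I(\varphi_0+iy)=\frac12\int\log\Bigl(1+\frac{y^2}{(\varphi_0-s)^2}\Bigr)d\omega_I(s)\le Cy .
\]
The function $G_I(s+iy)$ is even in $y$ and increases with $|y|$. Harnack's inequality therefore gives $G_I(\varphi)\le C|\varphi-\varphi_0|$. By the maximum principle, $u\le G_I/\min_{\partial B}G_I$. This is the first bound.

Now let $\varphi$ be real, with $\delta=|\varphi-\varphi_0|$ small. The function $v(\zeta)=u(\varphi+\delta\zeta)/(2C\delta)$ is at most $1$ on the closed unit disc. It is at most $0$ on $[-1,1]\setminus F$, where $F$ is independent of $u$ and $|F|\to0$ as $\delta\to0$. Harmonic measure in the two half-discs gives
\[
 v(\zeta)\le C'|\zeta|+\min\{1,|F|/|\Im\zeta|\}.
\]
Averaging over $|\zeta|=\eta$ yields $v(0)\le C'\eta+o(1)$. Since $\eta$ is arbitrary, the second bound follows.
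\end{proof}

\subsection{Isolated portions}

\begin{proposition}\label{prop:isolated}
Let $D$ be an open disc. Let $Z_D$ be the set of real $\varphi$ such that $\Sigma(\varphi)\cap\partial D=\varnothing$ and $\Sigma(\varphi)\cap D$ is a nonempty subset of a line other than $\R$. Then $Z_D$ is a null set.
\end{proposition}

\begin{proof}
Otherwise there is $\varphi_1\in Z_D$ all of whose neighbourhoods meet $Z_D$ in positive outer measure. Choose a complex disc $B$ about $\varphi_1$ on which $\Sigma(\varphi)$ avoids $\partial D$.

We first show that the line moves analytically. The functions
\[
 m_k(\varphi):=\frac1{2\pi i}\oint_{\partial D}E^kg(E,\varphi)\,dE
\]
are holomorphic on $B$, and equal $\int_DE^k\,d\mu$ for real $\varphi$. Put $b=m_1/m_0$ and $a^2=m_2/m_0-b^2$. For $\varphi\in Z_D\cap B$, the measure $\mu|_D$ is nonzero, has no atoms, and lives on a line. Hence $m_0\ne0$, $a\ne0$, and the line is
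\[
 \ell(\varphi):=b(\varphi)+a(\varphi)\R .
\]
Shrink $B$ so that $m_0\ne0$ on $B$ and $a,1/a,b$ are bounded and holomorphic there. Set $w=(E-b)/a$ and
\[
 M(\varphi):=\max\{|\Im w|:E\in\Sigma(\varphi)\cap D\}.
\]
Then $\e^{M}$ is the larger of the spectral radii of the two holomorphic families
\[
 \frac1{2\pi i}\oint_{\partial D}\e^{\pm iw}(E-h_\varphi)^{-1}dE .
\]
By Vesentini's theorem, the logarithm of the spectral radius of a holomorphic family is subharmonic \cite[Section~6.4]{Ra}. So $M$ is bounded and subharmonic. The Borel set $\{M=0\}\cap\R$ contains $Z_D\cap B$, and hence contains a compact set $Z$ of positive measure.

Next consider the holomorphic functions
\[
 s_k(\varphi):=\frac1{2\pi i}\oint_{\partial D}w^k\,\frac{\partial_Ef}{f}\,dE,\qquad k\ge0.
\]
For $\varphi\in\Lambda_r\cap B$, \eqref{eq:block} gives
\begin{equation}\label{eq:sk}
 s_k(\varphi)=\sum_{E\in D,\ \chi_r^-(E)=0}w^k-\sum_{E\in D,\ \chi_r^+(E)=0}w^k .
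\end{equation}
There are at most $2r$ terms, and all of them come from points of $\Sigma(\varphi)$. Therefore
\[
 |\Im s_k(\varphi)|\le C_k\,r\,M(\varphi).
\]
Let $\varphi_0\in Z$ be a point at which Lemma~\ref{lem:density} holds. By Chebyshev's inhomogeneous approximation theorem \cite[Theorem~440]{HW}, valid for every irrational $\alpha$, there are arbitrarily large $r$ and $\varphi_r\in\Lambda_r$ with $|\varphi_r-\varphi_0|\le6\pi/r$. Lemma~\ref{lem:density} gives $rM(\varphi_r)\to0$, so $\Im s_k(\varphi_0)=0$. This holds on a set of positive measure. By analyticity, every $s_k$ is real on all of $B\cap\R$.

For $\varphi\in\Lambda_r\cap B$, the finitely supported signed measure in \eqref{eq:sk} thus has the same moments as its image under $w\mapsto\bar w$. So it equals this image. Since $\chi_r^\pm$ are coprime, the zeros of $\chi_r^+$ in $D$ are symmetric about $\ell(\varphi)$. Lemma~\ref{lem:reflect} gives $\ell(\varphi_1)=\R$, a contradiction.
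\end{proof}

\subsection{Segments}

\begin{proposition}\label{prop:segment}
The set of real $\varphi$ for which $\Sigma(\varphi)$ coincides, near one of its points, with a line other than $\R$ is a null set.
\end{proposition}

\begin{proof}
For each such $\varphi$ there is a coordinate $w=(E-b)/a$, with $a,b\in\Q(i)$, in which $\Sigma(\varphi)$ coincides on $\{|w|<20\}$ with a line
\[
 \Im w=\beta_0+\beta_1\Re w,\qquad|\beta_0|,|\beta_1|\le10^{-2},
\]
other than the real $E$-axis. Fix the coordinate, and suppose that a bounded set $Z'$ of such $\varphi$ has positive outer measure. Choose $\varphi_0\in Z'$ to be a density point of $Z=\overline{Z'}$ at which Lemma~\ref{lem:density} holds.

We continue $g$ across the line by an argument of Hartogs type. For $\varphi$ in a small complex disc $B$ about $\varphi_0$, the function $g$ is bounded and holomorphic on $|w-i|\le1/2$. So $g=\sum_kg_k(\varphi)(w-i)^k$, with $g_k$ holomorphic and $|g_k|\le C2^k$ on $B$.

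For $\varphi\in Z'\cap B$, odd reflection extends $L$ from the upper side of the line to a uniformly bounded harmonic function on $\{|w|<19\}$. Hence $|g_k|\le C16^{-k}$ on $Z'\cap B$, and by continuity on $Z\cap B$. Apply Lemma~\ref{lem:density} to
\[
 \frac{\log(16^k|g_k|/C)}{k\log32},\qquad k\ge1 .
\]
After shrinking $B$ we get $|g_k|\le C8^{-k}$ on $B$. So the series defines a holomorphic function $g_+$ on $\{|w-i|<8\}\times B$.

For real $\varphi$ put $E_+=b+ia$ and
\[
 L_+(E,\varphi):=L(E_+,\varphi)+\Re\int_{E_+}^Eg_+(E',\varphi)\,dE' .
\]
The term $L(E_+,\varphi)$ is real analytic near $\varphi_0$, since it is obtained from \eqref{eq:large} by integrating $g$ along a fixed path in the resolvent set. Thus $L_+$ is real analytic in $(E,\varphi)$, harmonic in $E$, and equal to $L$ near $E_+$. Define $L_-$ in the same way, starting from $w=-i$.

Let $D=\{|\Re w|<2,\ |\Im w|<2\}$. At $\varphi_0$, the functions $L_\pm$ vanish in $\overline D$ exactly on the line, with nonzero normal derivative by Hopf's lemma. So for real $\varphi$ near $\varphi_0$ their zero sets in $D$ are real analytic graphs $\Im w=\gamma_\pm(\Re w,\varphi)$. Moreover, $L_+>0$ above $\gamma_+$ and $L_->0$ below $\gamma_-$.

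The identities $\gamma_+=\gamma_-$ and $\partial_{\Re w}^2\gamma_+=0$ hold for $\varphi\in Z'$, and $Z'$ accumulates at $\varphi_0$. Hence they hold for all real $\varphi$ near $\varphi_0$, and define a line $\ell(\varphi)$. Proposition~\ref{prop:green}(4) gives $\Sigma(\varphi)\cap D\subset\ell(\varphi)$. By \eqref{eq:block}, reflection in $\ell(\varphi)$ fixes every zero of $\chi_r^+$ in $D$ when $\varphi\in\Lambda_r$. Lemma~\ref{lem:reflect} now gives $\ell(\varphi_0)=\R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a portion of $\Sigma(\varphi)$ lies on a line $\ell\ne\R$. If it contains a segment, then $\varphi$ belongs to the null set of Proposition~\ref{prop:segment}. Otherwise, each point of the portion is enclosed by a small circle that avoids $\Sigma(\varphi)$. After a slight perturbation, $\varphi\in Z_D$ for a disc $D$ with rational centre and radius. By Proposition~\ref{prop:isolated}, these $\varphi$ also form a null set.

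If a portion of $\Sigma(\varphi)$ lies on $\R$, then by \eqref{eq:rotate} a portion of $\Sigma(\varphi+\pi)$ lies on $i\R$. So this too happens only on a null set. The last assertion follows from Baire's theorem on the compact set $\Sigma(\varphi)$.
\end{proof}

\section{Generic frequencies}\label{sec:generic}

We first describe the limit of irrational spectra at a rational frequency. For $\alpha=p/N$ and $\varphi\in\R$, define
\[
 \mathcal C:=\bigl\{\zeta\in\C:\zeta^2\in[-16\sin^2(N\varphi/2),16\cos^2(N\varphi/2)]\bigr\},\qquad\Gamma:=\Delta^{-1}(\mathcal C).
\]
By Lemma~\ref{lem:open}, the cross $\mathcal C$ is the union over $x$ of the segments $[-2\sqrt{d(x)},2\sqrt{d(x)}]$.

\begin{proposition}\label{prop:limit}
Let $\alpha_n\to p/N$ be irrational and let $\varphi_n\to\varphi$ be real. Then the corresponding spectra $\Sigma_n$ converge to $\Gamma$ in the Hausdorff metric. The measures $\mu_n$ converge to a measure $\mu_*$ whose potential $L_*$ is nonnegative, and is positive wherever $\Delta\ne0$.
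\end{proposition}

\begin{proof}
Let $\lambda(x,E)$ be the spectral radius of $\mathsf T_N(x)$ at the limiting parameters, and put $L_*:=N^{-1}\int_0^1\log\lambda\,dx$. The function $\log\lambda$ is the potential, evaluated at $\Delta(E)$, of the arcsine law on $[-2\sqrt{d(x)},2\sqrt{d(x)}]$. Hence $L_*$ is the potential of a probability measure $\mu_*$ with support $\Gamma$. We have $\lambda\ge\max\{|d|^{1/2},|\Delta|/2\}$ and $\int_0^1\log|d|\,dx=0$, and $d$ has a zero. This gives the positivity statements.

For $E\notin\Gamma$, the eigenvalues of $\mathsf T_N(x)$ have different moduli for every $x$. A power of $\mathsf T_N$ therefore strictly contracts a continuous cone field around the dominant eigenline. This domination persists under small changes of the frequency and of the cocycle. The Lyapunov exponent of a dominated cocycle is continuous in these parameters and harmonic in $E$; see \cite{AJS}.

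The set $\C\setminus\Gamma$ is connected, by the maximum principle. Let $W$ be a relatively compact subdomain of it that meets $\{|E|>4\}$. For large $n$, the exponent of $\mathsf T$ at $(\alpha_n,\varphi_n)$ is positive and harmonic on $W$, and it converges to $L_*$. By Proposition~\ref{prop:green}(4) it equals the potential $L_n$ of $\mu_n$ on $W$, and $\Sigma_n\cap W=\varnothing$. Thus $L_n\to L_*$ almost everywhere and locally boundedly, so $\mu_n\to\mu_*$. Since $\mu_*$ has support $\Gamma$, Hausdorff convergence follows.
\end{proof}

\begin{lemma}\label{lem:curved}
If $N\ge5$ is odd and $\varphi\notin\pi\Z$, then $\Gamma$ is not contained in finitely many lines.
\end{lemma}

\begin{proof}
Suppose that it is. Since $\Gamma$ has no isolated points, we may assume that each line meets it in an infinite set. On such a line $\Delta$ is real or purely imaginary, so the zeros of $\Delta$ are symmetric about the line. Their sum is zero, so the line has the form $\e^{i\theta}\R$. As $\Delta$ is monic, $2N\theta\in\pi\Z$.

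By \eqref{eq:path}, the squares of the zeros add up to $4N\cos\varphi$. If $\cos\varphi=0$, their fourth powers add up to $4N(1+2\cos(2\pi p/N))\ne0$. In both cases the symmetry forces $4\theta\in\pi\Z$. Since $N$ is odd, $2\theta\in\pi\Z$. Thus $\Gamma\subset\cX_0$.

The odd polynomial $\Delta$ maps $\R$ to $\R$ and $i\R$ to $i\R$. If $\cos(N\varphi/2)\ne0$, then all solutions of $\Delta=\zeta$ are real for small real $\zeta\ne0$, so all zeros of $\Delta$ are real. Likewise, if $\sin(N\varphi/2)\ne0$, all zeros are imaginary. The power sums show that $\Delta\ne E^N$, so $N\varphi\in\pi\Z$.

Adding $\pi$ to $\varphi$ rotates $\Gamma$ by $i$. We may therefore assume that $N\varphi\in2\pi\Z$, in which case $\Delta$ is real-rooted. After replacing $p$ by $N-p$ if necessary, $\varphi\equiv2\pi rp/N\pmod{2\pi}$ with $0<2r<N$. This contradicts Lemma~\ref{lem:evenblock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
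Let $\mathcal F_k$ be the set of irrational $\alpha$ such that, for some $\varphi\in[1/k,\pi-1/k]$, the set $\Sigma(\varphi)$ lies on $k$ lines or has $(1/k)$-dimensional Hausdorff content at least $1/k$. It is periodic with period one. We claim that its closure contains no $p/N$ with $N\ge5$ odd.

Otherwise, take $\alpha_n\to p/N$ in $\mathcal F_k$ with corresponding angles $\varphi_n\to\varphi$. Proposition~\ref{prop:limit} and Lemma~\ref{lem:curved} exclude the first alternative for large $n$. In the second, Frostman's lemma gives probability measures $\omega_n$ on $\Sigma_n$ that assign mass at most $C\delta^{1/k}$ to every disc of radius $\delta$. Their potentials $u_n$ are equicontinuous. Along a subsequence, $\omega_n$ converges to a measure $\omega$ without atoms, and $u_n$ converges locally uniformly to its potential $u$. Then
\[
 0=\int L_n\,d\omega_n=\int u_n\,d\mu_n\longrightarrow\int u\,d\mu_*=\int L_*\,d\omega>0,
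\]
which is absurd.

Hence every $\mathcal F_k$ is nowhere dense. For irrational $\alpha$ outside their closures and $\varphi\in(0,\pi)$, the spectrum has dimension zero and lies on no finite union of lines. It is therefore totally disconnected, and it has no isolated points by Proposition~\ref{prop:green}(3). The remaining angles follow from \eqref{eq:rotate}.
\end{proof}

\appendix
\section{Proof of the affine rigidity of the finite blocks}\label{app}

We prove Proposition~\ref{prop:rigid}. For $\varphi\in\Lambda_r$,
\[
 \rho((r-k)\alpha)=-t^{-r}(1-t^k)(1-t^{2r-k}),\qquad c^2=-t^{-r}(1-t^r)^2 .
\]
The substitution $E=-cx/(1-t^r)$ therefore turns $\chi_r^+$ into a constant multiple of
\[
 F_r:=P_r+(1-t^r)P_{r-1}\in\Z[t][x],
\]
where $P_0=1$, $P_1=x$ and
\begin{equation}\label{eq:rec}
 P_{k+1}=xP_k-(1-t^k)(1-t^{2r-k})P_{k-1}.
\end{equation}
So $\nu_r$ can be computed from $F_r$, and it is unchanged if a field automorphism of $\C$ is applied to $t$. Since $\chi_r^\pm$ are coprime, so are $F_r(x)$ and $F_r(-x)$.

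\subsection{Some automorphism moves $t$ off the unit circle}

This case includes every transcendental $t$. Since $\bar t=1/t$, we may replace $t$ by a number with $0<|t|<1$. We let $\mathcal R$ consist of all positive integers. Put $n=2r$ and
\[
 \Phi_n(x):=(-1)^rF_r(x)F_r(-x)=P_r^2-(1-t^r)^2P_{r-1}^2 .
\]

We first locate the zeros. Fix $\delta>0$ and let $x=2\cos\theta$, with $\theta$ in a sufficiently thin complex neighbourhood of $[\delta,\pi-\delta]$. Below, $\eta>0$ denotes various constants.

For $k\le r$, dropping the factor $1-t^{2r-k}$ in \eqref{eq:rec} changes the coefficients by $\cO(|t|^r)$. Both recurrences are summable perturbations of the free one, so their transfer matrices are $\cO(\e^{r|\Im\theta|})$. Hence $P_k=H_k+\cO(\e^{-\eta n})$ for $k\le r$, where $H_{k+1}=xH_k-(1-t^k)H_{k-1}$. These are Rogers' $q$-Hermite polynomials. With $(a;t)_k=\prod_{j<k}(1-at^j)$, the recurrence is equivalent to
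\[
 \sum_{k\ge0}\frac{H_k\,s^k}{(t;t)_k}=\frac1{(s\e^{i\theta};t)_\infty(s\e^{-i\theta};t)_\infty}.
\]
Subtracting the poles at $s=\e^{\pm i\theta}$ gives
\[
 H_k=\frac{\e^{ik\theta}}{(\e^{-2i\theta};t)_\infty}+\frac{\e^{-ik\theta}}{(\e^{2i\theta};t)_\infty}+\cO(\e^{-\eta k}).
\]
Consequently
\[
 \Phi_n(2\cos\theta)=K(\theta)\e^{in\theta}+K(-\theta)\e^{-in\theta}+\cO(\e^{-\eta n}),\qquad K(\theta):=\frac{1-\e^{-2i\theta}}{(\e^{-2i\theta};t)_\infty^2}\ne0 .
\]
Write $-K(\theta)/K(-\theta)=\e^{2i\psi(\theta)}$. The main term vanishes when $\theta+\psi(\theta)/n\in\pi\Z/n$. By Rouch\'e's theorem, $\Phi_n$ has distinct simple zeros
\begin{equation}\label{eq:zeros}
 x_j=X_n(\pi j/n)+\cO(\e^{-\eta n}),\qquad \pi j/n\in[2\delta,\pi-2\delta],
\end{equation}
where $X_n$ is holomorphic and converges uniformly to $X:=2\cos$ on a complex neighbourhood of this interval. In particular $|x_j-x_k|\asymp|j-k|/n$. There remain at most $4\delta n/\pi+\cO(1)$ other zeros, counted with multiplicity.

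Suppose now that, along a subsequence, affine bijections $T_n(x)=a_nx+b_n$ map at least $\varepsilon n$ zeros of $\Phi_n$ to zeros. We show that $T_n=\pm\id$ for infinitely many $n$. This suffices, since $-\id$ maps no zero of $F_r$ to a zero of $F_r$. We use divided differences, as in the counting of lattice points on curves \cite{BP}.

As $\Phi_n$ is even, we may assume $\Re a_n\ge0$. For small $\delta$ there are at least $\varepsilon n/2$ relations $T_nx_j=x_{j'}$ among the zeros \eqref{eq:zeros}. Comparing extreme indices on each side gives $|a_n|\asymp1$. By the pigeonhole principle, four of the relations have the form
\[
 T_nx_{j+k_l}=x_{j'+k_l'},\qquad 0=k_0<k_1<k_2<k_3\le C,\quad k'_0=0,\quad|k_l'|\le C .
\]
Pass to a subsequence on which the $k_l,k_l'$ are constant, $a_n\to a\ne0$, $\theta_n:=\pi j/n\to\theta$ and $\theta_n':=\pi j'/n\to\theta'$. First differences give $k_l'=sk_l$, where $s=a\sin\theta/\sin\theta'$. So $s$ is real and positive. The function
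\[
 u\longmapsto T_nX_n(\theta_n+u)-X_n(\theta_n'+su)
\]
is $\cO(\e^{-\eta n})$ at the four points $u_l=\pi k_l/n$. Its divided differences give
\[
 aX^{(m)}(\theta)=s^mX^{(m)}(\theta'),\qquad m=1,2,3 .
\]
The cases $m=1,3$ imply $s=1$. The cases $m=1,2$ then imply $\theta=\theta'$.

Consider the quotient of divided differences
\[
 q_n(\zeta):=\frac{X_n[\zeta,\zeta+u_1,\zeta+u_2]}{X_n[\zeta,\zeta+u_1]} .
\]
It is unchanged when $X_n$ is replaced by $T_nX_n$, so $q_n(\theta_n)-q_n(\theta_n')=\cO(n^2\e^{-\eta n})$. It also converges uniformly near $\theta$ to $\frac12\cot\zeta$, which has nonzero derivative. Thus $\theta_n-\theta_n'=o(1/n)$, which forces $j=j'$. So $T_n$ fixes four points and $T_n=\id$.

\subsection{All conjugates of $t$ lie on the unit circle}

Now $t$ is algebraic and is not a root of unity. By Kronecker's theorem, $1/t$ is not an algebraic integer. So there is a non-archimedean absolute value on $\overline\Q$ with $|t|<1$. Its residue field is $\overline{\mathbb F}_\wp$ for a prime $\wp$.

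Fix distinct odd primes $\ell_1,\ell_2\ne\wp$, and let
\[
 \mathcal R:=\{r\ge1:2r+1=\ell_1^{k_1}\ell_2^{k_2}\text{ for some }k_1,k_2\ge0\}.
\]
Furstenberg's theorem \cite{Fu} states that $\{\ell_1^{k_1}\ell_2^{k_2}\beta\}$ is dense modulo one for every irrational $\beta$. Taking $\beta=\alpha/2$ shows that $\mathcal R\alpha$ is dense. We prove that $\nu_r$ is bounded on $\mathcal R$.

Let $\cG\subset\overline{\mathbb F}_\wp^{\,\times}$ be the group of elements whose order has the form $\ell_1^{k_1}\ell_2^{k_2}$. In the residue field, $t$ becomes $0$ and $F_r(\omega+\omega^{-1})$ becomes $\sum_{|j|\le r}\omega^j$. So for $r\in\mathcal R$ the zeros of the monic polynomial $F_r$ reduce bijectively to the $r$ distinct elements $\omega+\omega^{-1}$ with $\omega^{2r+1}=1\ne\omega$.

If $T$ maps two zeros to zeros, then it reduces to an affine bijection $x\mapsto ax+b$. If this reduction is the identity, then $T$ fixes both zeros and $T=\id$. It thus suffices to bound, uniformly in $a\ne0$ and $b$ with $(a,b)\ne(1,0)$, the number of $\omega\in\cG$ such that
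\begin{equation}\label{eq:torsion}
 \omega'+\omega'^{-1}=a(\omega+\omega^{-1})+b\quad\text{for some }\omega'\in\cG .
\end{equation}

Fix a finite subfield $\mathbb F$ with $|\mathbb F|\equiv1\pmod{\ell_1\ell_2}$, and put $\cG_0=\cG\cap\mathbb F$ and $N_0=|\cG_0|$. Elements of $\cG$ in distinct cosets of $\cG_0$ are linearly independent over $\mathbb F$. Indeed, for $m=\ell_1^{k_1}\ell_2^{k_2}$, lifting the exponent shows that $|\mathbb F|$ has order $m$ modulo $N_0m$. So an element of order $N_0m$ has degree $m$ over $\mathbb F$, and its first $m$ powers represent the cosets in the group it generates. Each element of the $\mathbb F$-span of $\cG$ therefore has a well-defined finite set of cosets occurring in it.

Two solutions of \eqref{eq:torsion} with different values of $\omega+\omega^{-1}$ determine $a$ and $b$. After clearing denominators, the equation becomes
\[
 \mathsf b\,\omega=\mathsf a(\omega'+\omega'^{-1})+\mathsf c-\mathsf b\,\omega^{-1},\qquad\mathsf b\ne0,
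\]
where $\mathsf a,\mathsf b,\mathsf c$ are signed sums of $4$, $4$ and $8$ elements of $\cG$. Let $\Omega$ be the union of the cosets occurring in them, so that $|\Omega|\le16N_0$. Fix $\gamma$ in a coset occurring in $\mathsf b$. The coset of $\gamma\omega$ must occur on the right, so
\[
 \gamma\omega\in\Omega\cup\Omega\omega^{-1}\cup\Omega\omega'\cup\Omega\omega'^{-1}.
\]
Squaring is injective on $\cG$, so the first two possibilities allow at most $2|\Omega|$ values of $\omega$. In the last two, $\omega'^{\pm1}=\xi\omega$ for one of the $|\Omega|$ elements $\xi\in\gamma\Omega^{-1}$, and \eqref{eq:torsion} reads
\[
 (\xi-a)\omega^2-b\omega+(\xi^{-1}-a)=0 .
\]
This equation is trivial only if $b=0$ and $a=\xi=\xi^{-1}$. In that case $\xi=1$ and $(a,b)=(1,0)$, which we excluded. So each $\xi$ gives at most two values of $\omega$. Altogether $\nu_r\le64N_0$ for $r\in\mathcal R$. \qed

\end{document}
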